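\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\PHT}{PHT}
\DeclareMathOperator{\HT}{HT}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Mapping cones and homotopy classification]{Mapping cones and the classification of $(G,n)$-complexes over groups with periodic cohomology}
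\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group $G$ with periodic cohomology and suitable $n$, Nicholson classified finite $(G,n)$-complexes up to homotopy by the orbits of $\Aut(G)$ on a stable class of projective $\Z G$-modules. We give a short proof of this theorem, including the formula for the action. The classifying module is read off from a mapping cone, and the Euclidean algorithm takes the place of the cancellation theorems used in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and an integer $n \ge 2$. A connected CW-complex $X$ of dimension $n$ is called a \textit{$(G,n)$-complex} if $\pi_1(X) \cong G$ and $\pi_j(X)=0$ for $1<j<n$. The homotopy types of the finite ones are the vertices of a tree $\HT(G,n)$, in which $X$ is joined to $X \vee S^n$ and has grade $(-1)^n\chi(X)$ \cite{Wh39}.

Suppose that $G$ is finite with \textit{$k$-periodic cohomology}, so that $\wh H^j(G;\Z) \cong \wh H^{j+k}(G;\Z)$ for every $j$. Following work of Dyer \cite{Dy76} and Johnson \cite{Jo03}, Nicholson \cite{Ni24a} described $\HT(G,n)$ in terms of projective modules whenever $k$ divides $n$ or $n+2$. This description underlies the solution of the cancellation problem for these complexes \cite{Ni24b} and recent work on presentations of quaternion groups \cite{HN25a}. Our purpose is to give it an elementary proof.

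\subsection{Main results}

A \textit{polarisation} of $X$ is an isomorphism $\rho : \pi_1(X) \to G$. Keeping track of polarisations gives a graded tree $\PHT(G,n)$, whose quotient by $\Aut(G)$ is $\HT(G,n)$.

Write $C(\Z G)$ for the group of stable isomorphism classes of projective $\Z G$-modules. The isomorphism types of non-zero modules in a class $[P]$ form a tree, graded by rank, in which $M$ is joined to $M \oplus \Z G$. The Swan subgroup $T_G \le C(\Z G)$ and the Swan finiteness obstruction $\sigma_k(G) \in C(\Z G)/T_G$ are recalled in Section \ref{s:modules}, and the D2 property in Section \ref{s:polarised}. The two statements below are Theorems A and B of \cite{Ni24a}.

\begin{thmx}[Nicholson] \label{thm:A}
Suppose that $G$ has $k$-periodic cohomology and that $n \ge 2$ equals $ik$ or $ik-2$, where $i \ge 1$. For each projective $\Z G$-module $P_{(G,n)}$ representing $\sigma_{ik}(G)$, there is an injection of graded trees
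\[ \Psi : \PHT(G,n) \to [P_{(G,n)}]. \]
It is onto when $n \ge 3$. When $n=2$, it is onto precisely if $G$ has the {\normalfont D2} property.
\end{thmx}

For $\theta \in \Aut(G)$, let $M_\theta$ be the restriction of a module $M$ along $\theta$. Let $I$ be the augmentation ideal of $\Z G$, and put $(I,r) = I + r\Z G$. Since $H^k(G;\Z) \cong \Z/|G|$, we can define a homomorphism
\[ \psi_k : \Aut(G) \to (\Z/|G|)^\times, \qquad (\theta^{-1})^*u = \psi_k(\theta)\,u \quad \text{for all } u \in H^k(G;\Z). \]
It depends on $G$ and $k$ alone.

\begin{thmx}[Nicholson] \label{thm:B}
In the situation of Theorem \ref{thm:A}, the rule
\[ \theta : P \oplus \Z G^s \mapsto ((I,\psi_k(\theta)^i) \otimes P_\theta) \oplus \Z G^s \qquad (\rank(P)=1,\ s \ge 0) \]
defines an action of $\Aut(G)$ on $[P_{(G,n)}]$, and $\Psi$ descends to an injection of graded trees
\[ \bar\Psi : \HT(G,n) \to [P_{(G,n)}]/\Aut(G). \]
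It is onto when $n \ge 3$. When $n=2$, it is onto precisely if $G$ has the {\normalfont D2} property.
\end{thmx}

The factor $(I,\psi_k(\theta)^i)$ cannot be left out, as Hofmann--Nicholson have shown that it need not be stably free \cite{HN25b}.

The proof runs as follows. Let $F$ be one period, of length $ik$, of a periodic resolution of $\Z$. Its dimension differs from $n$ by one, so the comparison map between $F$ and $C_*(\wt X)$ has a cone equivalent to a single projective module $Q$. We put $\Psi(X)=Q^*$. To rebuild $C_*(\wt X)$ from $F$ and $Q$, one needs only a surjection from $Q$ or $Q^*$ onto $\Z$, and the Euclidean algorithm shows that this is unique up to automorphism. Twisting $F$ by $\theta$ changes $Q$ by an inclusion with cyclic cokernel, and the same lemma then identifies the action.

\subsection{Relation to earlier work}

The idea of using periodicity to reduce to surjections $P \to \Z$ is due to Johnson \cite{Jo03} for $n=2$, and to Nicholson \cite{Ni24a} in general. The difficulty has been the case $\rank(P)>1$, which Johnson's argument does not cover (see \cite[Remark 4.9]{Ni24a}). For $n=2$ it was handled in \cite{Ni21} by Browning's cancellation theorem \cite{Br78}. In \cite{Ni24a} it is handled by first showing that the complexes are stably equivalent, and then deriving a cancellation theorem for complexes from the Hambleton--Kreck theorem on unimodular elements \cite{HK93}.

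The present proof is simpler in three respects.
\begin{enumerate}[(1)]
\item It uses no cancellation theorem and no stable classification. Both are replaced by Lemma \ref{lemma:euclid}. For free modules the first part of that lemma is familiar (compare \cite[Proposition 29.2]{Jo03}). The point is that the column operations can also be carried out on a non-free summand.
\item It does not use Wall's theorem that $2\sigma_k(G)=0$ \cite[Corollary 12.6]{Wa79}, which is needed in \cite{Ni24a} when $n=ik$.
\item The action is obtained, for both values of $n$, from the exact sequence of a triple. This replaces the calculations with pullbacks, pushouts and Yoneda products of extensions.
\end{enumerate}
Apart from textbook homological algebra and homotopy theory, we quote only the results of Swan which are needed to state the two theorems. The passage from chain complexes to CW-complexes is classical, and we include a proof in Section \ref{s:polarised}. Remark \ref{remark:conventions} compares our normalisations of $\Psi$ and $\psi_k$ with those of \cite{Ni24a}.

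\subsection*{Conventions}

Throughout, $G$ is finite and modules are finitely generated left $\Z G$-modules. The group acts trivially on $\Z$ and $\Z/r$. Unadorned $\Hom$ and $\otimes$ are over $\Z G$, and $M^* = \Hom_\Z(M,\Z)$ with the contragredient action. As $\Z G^* \cong \Z G$, dualising is an involution on projective modules and on $C(\Z G)$. Actions of $\Aut(G)$ are on the right.

If $G$ is trivial, then the complexes are wedges of $n$-spheres up to homotopy and both theorems are immediate. We therefore assume $G \ne 1$, in which case $k$ is even \cite[p.~261]{CE56}.

\section{Complexes of projective modules} \label{s:complexes}

By a \textit{complex} we mean a bounded chain complex of projective modules. We write $\simeq$ for chain homotopy equivalence and $P[j]$ for the module $P$ placed in degree $j$. We work in the homotopy category, where each map $a : A \to B$ begins an exact triangle $A \to B \to \Cone(a)$ and exact triangles can be rotated \cite[Sections 10.1--10.2]{We94}. Put $H_j(a) = H_j(\Cone(a))$. Composable maps $a$, $b$ give the exact sequence of a triple
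\begin{equation} \label{eq:triple}
\cdots \to H_{j+1}(b) \to H_j(a) \to H_j(ba) \to H_j(b) \to H_{j-1}(a) \to \cdots.
\end{equation}
The \textit{Euler class} $e(C) = \sum_j (-1)^j[C_j] \in C(\Z G)$ is a homotopy invariant, and $e(\Cone(a)) = e(B)-e(A)$.

For $d \ge 1$, a \textit{projective $d$-complex} is a complex $C$ in degrees $0,\dots,d$ with $H_0(C) \cong \Z$ and $H_j(C)=0$ for $0<j<d$. It is an \textit{algebraic $d$-complex} if its terms are free, and $\Alg(G,d)$ is the set of homotopy types of these. We fix identifications $H_0(C)=\Z$, which are unique up to sign, and call a chain map a \textit{comparison map} if it induces the identity on $H_0$. The following facts are standard.

\begin{lemma} \label{lemma:standard}
\leavevmode
\begin{enumerate}[\normalfont (i)]
\item If $P$ is projective, then homotopy classes of maps $P[j] \to C$ correspond bijectively to homomorphisms $P \to H_j(C)$.
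\item Let $d \le d'$. If $C_j=0$ for $j>d'$ and $H_j(C)=0$ for $j<d$, then $C$ is equivalent to a complex in degrees $d,\dots,d'$. In particular, if $d=d'$, then $H_d(C)$ is projective and $C \simeq H_d(C)[d]$.
\item If $d \le d'$, then there is a comparison map from any projective $d$-complex to any projective $d'$-complex. It is unique up to homotopy if $d<d'$.
\item A projective $d$-complex $C$ is equivalent to an algebraic $d$-complex if and only if $e(C)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the lifting property of $P$, and (iii) is the usual comparison of resolutions \cite[Section I.7]{Br82}. In (ii), if the lowest non-zero term has degree $j<d$, then $C_{j+1} \to C_j$ is onto and so splits. Remove the resulting contractible summand and repeat. In (iv), add summands of the form $P \xrightarrow{=} P$ to make $C_0,\dots,C_{d-1}$ free in turn. If $e(C)=0$, then $C_d$ is now stably free, and a free summand of this form in degrees $d$ and $d-1$ makes it free. The converse is clear.
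\end{proof}

\section{Projective $\Z G$-modules and periodic resolutions} \label{s:modules}

\subsection{Maps to trivial modules}

We quote two results of Swan.
\begin{enumerate}[(S1)]
\item A non-zero projective module $M$ satisfies $\Q \otimes_\Z M \cong \Q G^{s+1}$ for some $s \ge 0$, and $s+1$ is called its \textit{rank}. Moreover $M \cong P \oplus \Z G^s$ with $P$ of rank one \cite{Sw60b}.
\item If $r$ is prime to $|G|$, then $(I,r)$ is projective. The classes $[(I,r)]$ form a subgroup $T_G$ of $C(\Z G)$ \cite[Section 6]{Sw60a}.
\end{enumerate}
For such $r$, and $N=\sum_{g \in G} g$, the map $x \mapsto x + tNx/r$ is an isomorphism of bimodules $(I,r) \to (I,r+t|G|)$. Thus $(I,r) \otimes P$ depends only on $r$ modulo $|G|$.

The next lemma is the key to both theorems.

\begin{lemma} \label{lemma:euclid}
Let $M = P \oplus \Z G^s$, where $P$ is projective of rank one.
\begin{enumerate}[\normalfont (i)]
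\item There is a surjection $M \to \Z$, and any two differ by an automorphism of $M$.
\item For $r \ne 0$, the kernel of any surjection $M \to \Z/r$ is isomorphic to $((I,r) \otimes P) \oplus \Z G^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M = M_0 \oplus \dots \oplus M_s$ with $M_0=P$ and $M_a=\Z G$ for $a>0$. Each $M_a/IM_a = \Z \otimes M_a$ is a projective abelian group of rank one. So there is a surjection $p_a : M_a \to \Z$ with kernel $IM_a$, and every map $f : M \to \Z$ has the form
\[ f = (d_0p_0,\dots,d_sp_s), \qquad d_a \in \Z. \]
For $a \ne b$, projectivity gives $h : M_a \to M_b$ with $p_bh=p_a$. Extend $h$ by zero to an endomorphism of $M$. Then $h^2=0$, so $1 \pm h$ is an automorphism. Replacing $f$ by $f \circ (1 \pm h)$ replaces $d_a$ by $d_a \pm d_b$ and fixes the other coefficients. By the Euclidean algorithm, followed if necessary by $-1 \in \Aut(M)$, some automorphism of $M$ therefore carries $f$ to
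\[ (dp_0,0,\dots,0), \qquad d \ge 0. \]
This map is onto exactly when $d=1$, which proves (i).

A surjection $M \to \Z/r$ lifts to a map $f : M \to \Z$, which we may take to be in the form above. Then $d$ is prime to $r$, so the kernel is $p_0^{-1}(r\Z) \oplus \Z G^s$. Finally $p_0^{-1}(r\Z) = IP+rP \cong (I,r) \otimes P$, because $P$ is flat.
\end{proof}

\subsection{Periods}

From now on, $G$ has $k$-periodic cohomology, $m=ik$, and $n \ge 2$ is equal to $m$ or $m-2$. A \textit{period} is a projective $(m-1)$-complex $F$ with an identification $H_{m-1}(F)=\Z$. In other words, it is an exact sequence
\[ 0 \to \Z \to F_{m-1} \to \cdots \to F_0 \to \Z \to 0 \]
with each $F_j$ projective. Our last quotation from Swan is the definition of the finiteness obstruction.
\begin{enumerate}
\item[(S3)] Periods exist, and their Euler classes all have the same image $\sigma_m(G)$ in $C(\Z G)/T_G$ \cite[Theorem 4.1, Lemma 7.3]{Sw60a}.
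\end{enumerate}

For a complex $C$, let $C^\vee$ be the dual complex, indexed by $(C^\vee)_j = (C_{m-1-j})^*$. This operation is an involution which reverses exact triangles, and $e(C^\vee) = -e(C)^*$ since $m$ is even. If $F$ is a period then so is $F^\vee$, because the sequence above splits over $\Z$.

\begin{lemma}[{cf.\ \cite[Lemma 7.4]{Sw60a}}] \label{lemma:period}
If $P_{(G,n)}$ represents $\sigma_m(G)$, then there is a period $F$ with $e(F^\vee) = [P_{(G,n)}]$.
\end{lemma}

\begin{proof}
Take a period $E$, and add a contractible summand so that $E_0$ is free. By (S2) and (S3), $[P_{(G,n)}]-e(E) = [(I,r)]$ for some $r$ prime to $|G|$. Replace $E_0$ by the kernel of $E_0 \to \Z \to \Z/r$, which has the form $(I,r) \oplus \Z G^s$ by Lemma \ref{lemma:euclid}. The result is a period $E'$, with $H_0(E') = r\Z \cong \Z$ and $e(E')=[P_{(G,n)}]$. Put $F=(E')^\vee$.
\end{proof}

\section{Classification of projective $n$-complexes} \label{s:classification}

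Let $F$ be a period and $C$ a projective $n$-complex. By Lemma \ref{lemma:standard} (iii), there is a comparison map
\[ c : F \to C \quad \text{if } n=m, \qquad\qquad c : C \to F \quad \text{if } n=m-2, \]
which is unique up to homotopy. Put $d=m$ in the first case and $d=m-1$ in the second. In both cases $c$ goes from a projective $(d-1)$-complex to a projective $d$-complex. Hence its cone vanishes above degree $d$ and has no homology below degree $d$. By Lemma \ref{lemma:standard} (ii), the module
\[ Q_F(C) := H_d(c) \]
is projective and $\Cone(c) \simeq Q_F(C)[d]$. Changing the identification $H_0(C)=\Z$ replaces $c$ by $-c$, so $Q_F(C)$ depends up to isomorphism only on $F$ and the homotopy type of $C$.

Let $\chi(C)=\sum_j (-1)^j \rank(C_j)$. As $m$ is even, the homology of $F$ gives $|G|\chi(F)=1-1=0$. Taking alternating sums over the cone, we find in both cases that
\begin{equation} \label{eq:euler}
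[Q_F(C)] = e(C)-e(F), \qquad \rank(Q_F(C)) = \chi(C).
\end{equation}
Adding $\Z G[n]$ to $C$ adds $\Z G[d]$ to the cone, so
\begin{equation} \label{eq:stab}
Q_F(C \oplus \Z G[n]) \cong Q_F(C) \oplus \Z G.
\end{equation}

To invert $Q_F$, we will use a projective module to kill a homology group of $F$ or $F^\vee$.

\begin{lemma} \label{lemma:kill}
Let $D$ be a complex with $H_j(D) \cong \Z$ and let $M \ne 0$ be projective. There is a map $M[j] \to D$ which is onto on $H_j$. The homotopy type of its cone, denoted by $\kappa_j(D,M)$, does not depend on the choice of this map.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:standard} (i), such maps correspond up to homotopy to surjections $M \to \Z$. By (S1) and Lemma \ref{lemma:euclid} (i), these form a single orbit under $\Aut(M)$.
\end{proof}

\begin{thm} \label{thm:classification}
For every period $F$, the map $C \mapsto Q_F(C)$ is a bijection from the homotopy types of projective $n$-complexes to the isomorphism types of non-zero projective modules.
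\end{thm}

\begin{proof}
Suppose first that $n=m$. We show that the inverse is $Q \mapsto \kappa_{m-1}(F,Q)$. Given $C$, put $Q=Q_F(C)$ and rotate the triangle of $c$ to obtain an exact triangle
\[ Q[m-1] \to F \to C. \]
Since $H_{m-1}(C)=0$, the first map is onto on $H_{m-1}$. Thus $Q \ne 0$ and $C \simeq \kappa_{m-1}(F,Q)$. Conversely, given $Q \ne 0$, the complex
\[ \kappa_{m-1}(F,Q) = (Q \to F_{m-1} \to \cdots \to F_0) \]
is a projective $m$-complex. The inclusion of $F$ is a comparison map with cone equivalent to $Q[m]$.

Now suppose that $n=m-2$. We show that the inverse is $Q \mapsto \kappa_0(F^\vee,Q^*)^\vee$. Given $C$, put $Q=Q_F(C)$. The triangle of $c$ and its dual are
\begin{equation} \label{eq:triangles}
C \to F \to Q[m-1], \qquad\qquad Q^*[0] \to F^\vee \to C^\vee.
\end{equation}
Since $(C^\vee)_0 = (C_{m-1})^*=0$, the map $Q^*[0] \to F^\vee$ is onto on $H_0$. Thus $Q \ne 0$ and $C^\vee \simeq \kappa_0(F^\vee,Q^*)$.

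Conversely, given $Q \ne 0$, the cone $\kappa_0(F^\vee,Q^*)$ lies in degrees $0,\dots,m-1$ and has $H_0=0$. By Lemma \ref{lemma:standard} (ii), it is equivalent to a complex in degrees $1,\dots,m-1$. We can write this complex as $C^\vee$, with $C$ in degrees $0,\dots,n$, and we then have the triangles \eqref{eq:triangles}. The first shows that $C \to F$ is an isomorphism on $H_j$ for $j<n$. Hence $C$ is a projective $n$-complex, $C \to F$ is a comparison map up to sign, and $Q_F(C) \cong Q$.
\end{proof}

\begin{corollary} \label{cor:alg}
Let $F$ be as in Lemma \ref{lemma:period}. Then $\Phi(C) = Q_F(C)^*$ defines a bijection
\[ \Phi : \Alg(G,n) \to [P_{(G,n)}] \]
such that $\rank(\Phi(C))=\chi(C)$ and $\Phi(C \oplus \Z G[n]) \cong \Phi(C) \oplus \Z G$.
\end{corollary}

\begin{proof}
For any projective $n$-complex $C$, \eqref{eq:euler} gives
\[ [Q_F(C)^*] = e(C)^* - e(F)^* = e(C)^* + [P_{(G,n)}]. \]
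So $Q_F(C)^*$ lies in $[P_{(G,n)}]$ exactly when $e(C)=0$. Now $\Phi$ is a bijection by Theorem \ref{thm:classification} and Lemma \ref{lemma:standard} (iv). The remaining claims follow from \eqref{eq:euler} and \eqref{eq:stab}.
\end{proof}

\section{Polarised homotopy types of $(G,n)$-complexes} \label{s:polarised}

For a polarised finite connected CW-complex $(X,\rho)$, let $C(X)=C(X,\rho)$ be the cellular chain complex of $\wt X$, on which $g \in G$ acts as $\rho^{-1}(g)$.

A finite connected CW-complex $Y$ is a \textit{{\normalfont D2} complex} if $H_j(\wt Y)=0$ for $j>2$ and $H^3(Y;M)=0$ for all coefficient modules $M$. The \textit{{\normalfont D2} property} for $G$ says that each D2 complex with fundamental group $G$ has the homotopy type of a finite $2$-complex.

The following is known. It goes back to Mac Lane--Whitehead \cite{MW50} and Wall \cite{Wa65,Wa66}, and for $n=2$ see \cite{Jo03,Ma09,Ni21}. The proof below is the standard cell-attaching argument, which was also our model for Section \ref{s:classification}.

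\begin{prop} \label{prop:realisation}
The map $\PHT(G,n) \to \Alg(G,n)$, $X \mapsto C(X)$, is injective. It is onto when $n \ge 3$. When $n=2$, it is onto precisely if $G$ has the {\normalfont D2} property.
\end{prop}

\begin{proof}
All spaces in this proof are finite, connected and polarised.

\smallskip
\noindent\textit{Step 1: If $X$ is a $(G,n)$-complex and $C(X) \simeq C(Y)$, then $X$ and $Y$ are polarised homotopy equivalent.}
Let $\varphi : C(X) \to C(Y)$ be an equivalence, with its sign chosen so that it is the identity on $H_0$. By the Hurewicz theorem $\wt Y$ is $(n-1)$-connected, so there is a cellular map $g : X \to Y$ respecting the polarisations. By Lemma \ref{lemma:standard} (iii), the restrictions of $\varphi$ and $g_*$ to degrees $<n$ are homotopic as maps to $C(Y^{(n)})$. After altering $\varphi$ by this homotopy, we have $\varphi=g_*$ in degrees $<n$. Then $\varphi-g_*$ sends each $n$-cell to an $n$-cycle, that is, to an element of $H_n(\wt Y^{(n)}) \cong \pi_n(Y^{(n)})$. Modifying $g$ on each $n$-cell by this element, we arrange that $g_*=\varphi$. Now $g$ is a homotopy equivalence by Whitehead's theorem.

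\smallskip
\noindent\textit{Step 2: Every algebraic $n$-complex $C$ is equivalent to $C(X)$ for some $X$ of dimension $d=\max(n,3)$.}
Since $G$ is finite, there is a finite $(G,d-1)$-complex $K$. Choose a comparison map $c : C(K) \to C$. If $n=2$, wedge finitely many $2$-spheres onto $K$ and send them to generators of $H_2(C)$. In all cases $H_j(c)=0$ for $j<d$, so $\Cone(c) \simeq Q[d]$ by Lemma \ref{lemma:standard} (ii). The Euler class shows that $Q$ is stably free. By wedging further $(d-1)$-spheres onto $K$ and sending them to zero, we make $Q$ free and non-zero. Rotating the triangle of $c$ shows that $C$ is equivalent to the cone of a map $Q[d-1] \to C(K)$. Such a map is a homomorphism $Q \to H_{d-1}(\wt K) \cong \pi_{d-1}(K)$. Attaching $d$-cells to $K$ along the images of a basis gives $X$.

\smallskip
Step 1 gives injectivity, and Step 2 gives surjectivity for $n \ge 3$. Let $n=2$. The space $X$ of Step 2 is then a D2 complex, so the D2 property implies surjectivity.

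Conversely, assume surjectivity and let $Y$ be a D2 complex. Put $D=C(Y)$ and $B=\partial(D_3)$. The cocycle $\partial : D_3 \to B$ is a coboundary, so $D_2$ retracts onto $B$ and $D_2/B$ is projective. The projection of $D$ onto the projective $2$-complex $D_2/B \to D_1 \to D_0$ is a homology isomorphism, and hence an equivalence. As $e(D)=0$, Lemma \ref{lemma:standard} (iv) and surjectivity give a $2$-complex $X$ with $C(X) \simeq D$. By Step 1, $X \simeq Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\Psi(X,\rho) = \Phi(C(X,\rho))$. Since $C(X \vee S^n) = C(X) \oplus \Z G[n]$ and $n$ is even, Corollary \ref{cor:alg} shows that $\Psi$ preserves edges and grades. As $\Phi$ is bijective, the other assertions follow from Proposition \ref{prop:realisation}.
\end{proof}

\section{The action of $\Aut(G)$} \label{s:action}

\subsection{Change of period}

Each period $F$ represents a class $u_F \in \Ext^m_{\Z G}(\Z,\Z) = H^m(G;\Z) \cong \Z/|G|$. Computing with a resolution which extends $F$ exhibits this group as a quotient of $\Hom(H_{m-1}(F),\Z)=\Z$, with $u_F$ the image of $1$. In particular, $u_F$ is a generator.

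A comparison map $f : F' \to F$ between periods acts on $H_{m-1}=\Z$ by an integer $r$, its \textit{degree}. Pulling back the cocycle $u_F$ along $f$ gives
\begin{equation} \label{eq:degree}
u_F = r\,u_{F'}.
\end{equation}
Hence $r$ is prime to $|G|$, and in particular $r \ne 0$.

\begin{lemma} \label{lemma:change}
Let $f : F' \to F$ be a comparison map of degree $r$ between periods. For every projective $n$-complex $C$, there is an exact sequence
\[ 0 \to Q_{F'}(C) \to Q_F(C) \to \Z/r \to 0. \]
\end{lemma}

\begin{proof}
We have $H_m(f)=0$ and $H_{m-1}(f)=\Z/r$, and a composite of comparison maps is a comparison map. If $n=m$, take a comparison map $c : F \to C$. Then \eqref{eq:triple} reads
\[ 0 = H_m(f) \to H_m(cf) \to H_m(c) \to H_{m-1}(f) \to H_{m-1}(cf) = 0. \]
If $n=m-2$, take a comparison map $c : C \to F'$. Then \eqref{eq:triple} reads
\[ 0 = H_m(f) \to H_{m-1}(c) \to H_{m-1}(fc) \to H_{m-1}(f) \to H_{m-2}(c) = 0. \]
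In each case this is the required sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $\theta \in \Aut(G)$ act on $\PHT(G,n)$ by $(X,\rho) \mapsto (X,\theta^{-1}\rho)$, and on $\Alg(G,n)$ by $C \mapsto C_\theta$. These actions preserve edges and grades, and $C(X,\theta^{-1}\rho) = C(X,\rho)_\theta$. Transport the second action to $[P_{(G,n)}]$ along the bijection $\Phi$. Then $\Psi$ is an equivariant injection. It therefore induces an injection of graded trees $\bar\Psi$ on orbits, which is onto if and only if $\Psi$ is. By Theorem \ref{thm:A}, it only remains to check that the transported action is given by the stated rule.

Let $C \in \Alg(G,n)$, and choose any decomposition $\Phi(C) \cong P \oplus \Z G^s$ with $P$ of rank one. The complex $F_\theta$ is a period, with class $\theta^*u_F$. If $u$ generates $H^k(G;\Z)$, then $u^i$ generates $H^m(G;\Z)$ \cite[Theorem VI.9.1]{Br82}. As $\theta^*$ preserves cup products, it acts on $H^m(G;\Z)$ by $\psi_k(\theta)^{-i}$. So, by \eqref{eq:degree}, a comparison map $F_\theta \to F$ has degree
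\[ r \equiv \psi_k(\theta)^i \pmod{|G|}. \]

Restriction along $\theta$ commutes with cones and duals. In particular $Q_{F_\theta}(C_\theta) = Q_F(C)_\theta$, and Lemma \ref{lemma:change} applied to $C_\theta$ gives
\[ 0 \to Q_F(C)_\theta \to Q_F(C_\theta) \to \Z/r \to 0. \]
Since $\Ext^1_\Z(\Z/r,\Z) \cong \Z/r$, dualising yields
\[ 0 \to \Phi(C_\theta) \to \Phi(C)_\theta \to \Z/r \to 0. \]
The middle term is $P_\theta \oplus \Z G^s$, because $(\Z G)_\theta \cong \Z G$. Lemma \ref{lemma:euclid} (ii) now shows that
\[ \Phi(C_\theta) \cong ((I,\psi_k(\theta)^i) \otimes P_\theta) \oplus \Z G^s, \]
as required. \qed

\begin{remark} \label{remark:conventions}
(a) In \cite[Section 7]{Ni24a} and \cite{HN25b}, $\psi_k(\theta)$ denotes the unit by which $\theta^*$ acts, which is the inverse of ours. Both theorems also hold with that convention, on using $Q_F$ in place of $Q_F^*$. Indeed, apply Lemma \ref{lemma:change} to a comparison map $F \to F_\theta$ and then use Lemma \ref{lemma:euclid} (ii) without dualising. The target is now the class $-e(F)$. This is an arbitrary representative of $-\sigma_m(G)$, which equals $\sigma_m(G)$ by Wall's theorem \cite[Corollary 12.6]{Wa79}. We dualise in order to avoid that theorem.

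(b) For suitable $F$, the explicit map of \cite[Theorem 5.3]{Ni24a} is $Q_F$ when $n=m$ and $Q_F^*$ when $n=m-2$, so Theorem \ref{thm:classification} covers that description too. By (a), dualising inverts the unit in the formula for the action. For $Q_F^*$ we thus obtain the inverse of the unit displayed in \cite[Theorem 6.9]{Ni24a}. Dualising in both cases, or in neither, gives a single map $\psi_k$ which serves for both values of $n$, as \cite[Theorem B]{Ni24a} asserts.
\end{remark}

\end{document}
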